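\documentclass[reqno, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Mp}{\mathcal M_\psi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\elimsup}{ess\,lim\,sup}

\begin{document}

\title[Exponentiation invariant limits on Lorentz ideals]{Exponentiation invariant generalised limits and the Lidskii formula on Lorentz ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Lorentz ideals $\mathcal M_\psi$ on which every exponentiation invariant generalised limit generates a trace, and all those on which every such limit satisfies the Lidskii formula. For regular $\psi$ the conditions are $\log\psi(t)=O(\log^\theta t)$ for some $\theta<1$ and for some $\theta<1/2$, respectively. For every $\psi$ we describe all generalised limits satisfying the Lidskii formula. We also show that the traces generated by exponentiation invariant limits form a proper subclass of the Dixmier traces whenever the latter exist.
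\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The traces of J.~Dixmier~\cite{D} depend on a generalised limit $\omega$, and many formulae used to compute them in noncommutative geometry~\cite{C} require some extra invariance of $\omega$. F.~Sukochev, A.~Usachev and D.~Zanin~\cite{SUZ} proved three facts about the limits invariant under all maps $t\mapsto t^a$. On the ideal $\mathcal M_{1,\infty}$ they generate traces, these traces form a proper subclass of the Dixmier traces, and they obey a Lidskii formula.

Here we find the exact range of each of the three statements among all Lorentz ideals, with no regularity assumptions. We also replace the invariance hypothesis in the Lidskii formula by a necessary and sufficient condition. This strengthens the earlier results already on $\mathcal M_{1,\infty}$.

\subsection{Generalised limits}
By a generalised limit we mean a state on $L_\infty=L_\infty(0,\infty)$ which vanishes on functions of bounded support. It can be applied to any measurable function which is defined and bounded for large $t$. We write $\omega(A)$ for $\omega(\chi_A)$. The symbols $O$ and $o$ always refer to large values of the variable.

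A generalised limit is dilation (respectively, exponentiation) invariant if it is preserved by all substitutions $t\mapsto at$ (respectively, $t\mapsto t^a$), $a>0$. For real $x\in L_\infty$ consider the Banach-type functional
$$p(x):=\inf\Big\{\elimsup_{t\to\infty}\frac1m\sum_{i=1}^m x(t^{a_i}):\ m\ge1,\ a_1,\dots,a_m>0\Big\},$$
and put $p(A):=p(\chi_A)$. Averaging over the products $a_ib_j$ shows that $p$ is sublinear. The choice $a_i=a^i$ shows that $p\le0$ on the functions $\pm(x(t)-x(t^a))$. So the linear functionals dominated by $p$ are precisely the exponentiation invariant generalised limits, and the Hahn--Banach theorem gives the standard formula
\begin{equation}\label{HB}
p(x)=\max\{\omega(x):\ \omega \text{ is an exponentiation invariant generalised limit}\}.
\end{equation}
If $R>1$ and $\log t_{k+1}/\log t_k\to\infty$, where $t_k>1$, then the choice $a_i=(2R)^i$ gives
\begin{equation}\label{rare}
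p\Big(\bigcup_k\,[t_k,t_k^R]\Big)=0.
\end{equation}

\subsection{Dixmier traces on Lorentz ideals}
Throughout, $\psi$ is a continuous concave function on $[0,\infty)$ with $\psi(0)=0$, $\psi(t)\to\infty$ and $\psi(t)=o(t)$. Thus $\psi$ increases strictly and $\psi(t)/t$ does not increase. Let $T$ be a compact operator on a separable infinite-dimensional Hilbert space $H$. Its singular values $\mu(n,T)$, $n\ge0$, are viewed as a step function $\mu(t,T)=\mu(\lfloor t\rfloor,T)$, and $d_T(r)$ is the number of those exceeding $r$. Put
$$F_T(t):=\int_0^t\mu(s,T)\,ds,\qquad \Mp:=\{T:\ F_T=O(\psi)\}.$$
For $\psi(t)=\log(1+t)$ this is $\mathcal M_{1,\infty}$. We say that $\omega$ \emph{generates a trace} if
$$\Tr_\omega(T):=\omega(F_T/\psi),\qquad 0\le T\in\Mp,$$
is additive; it is then extended to $\Mp$ by linearity. The traces generated by dilation invariant limits are the Dixmier traces, and they form the set $\mathcal D$. This set is non-empty exactly when
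\begin{equation}\label{exist}
\liminf_{t\to\infty}\psi(2t)/\psi(t)=1
\end{equation}
(see~\cite{DPSS,KSS,LSZ}). The traces generated by exponentiation invariant limits form the set $\mathcal D_P$. Those generated by the limits $\gamma\circ M$, where $\gamma$ is a generalised limit and $(Mx)(t)=\frac1{\log t}\int_1^tx(s)\frac{ds}s$, form the set $\mathcal C$ of Connes--Dixmier traces.

V.~Gayral and F.~Sukochev~\cite{GS} extended the construction of~\cite{SUZ}, together with a spectral formula, to semifinite von Neumann algebras and to functions $\psi$ for which the limits $\lim_{t\to\infty}\psi(t^a)/\psi(t)$ exist and are finite. Such functions are bounded by a power of $\log t$. The true boundary lies much further out. To describe it, set
$$\theta(f):=\limsup_{t\to\infty}\frac{\log\log f(t)}{\log\log t},$$
so that $0\le\theta(\psi)\le1$, and $\theta(\psi)=0$ for the functions just mentioned. Call $\psi$ \emph{regular} if $s\mapsto\log\psi(e^s)$ is concave for large $s$.

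Theorem~\ref{trace} below gives a necessary and sufficient condition on $\psi$ for all exponentiation invariant limits to generate traces. It holds whenever $\theta(\psi)<1$, and for regular $\psi$ only then.

\subsection{Measurability}
An operator is called Dixmier measurable (respectively, $\mathcal D_P$-measurable) if all traces in $\mathcal D$ (respectively, $\mathcal D_P$) agree on it. In~\cite{SUZ} the inclusion $\mathcal D_P\subsetneq\mathcal D$ on $\mathcal M_{1,\infty}$ was derived from an example of a positive $\mathcal D_P$-measurable operator which is not Dixmier measurable. Related comparisons of classes of traces for logarithmic $\psi$ can be found in~\cite{SSUZ1,SSUZ2}.

We show in Theorem~\ref{strict} that the inclusion is strict for every $\psi$ satisfying~\eqref{exist}, whereas a positive example exists if and only if $\psi(t^2)/\psi(t)\not\to1$.

\subsection{Lidskii formula}
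We say that $\omega$ \emph{satisfies the Lidskii formula} on $\Mp$ if it generates a trace and
\begin{equation}\label{LF}
\Tr_\omega(T)=\omega\Big(\frac1{\psi(t)}\sum_{\lambda\in\sigma(T):\,|\lambda|>1/t}\lambda\Big),\qquad T\in\Mp.
\end{equation}
Eigenvalues are counted with algebraic multiplicity, and boundedness of the function on the right is part of the requirement. Besides~\cite{GS}, the closest earlier results are the following.

\begin{thm}[\cite{SSZ,SUZ}]\label{old}
If $\psi(t\psi(t))/\psi(t)\to1$, then every limit $\gamma\circ M$ satisfies the Lidskii formula on $\Mp$. On $\mathcal M_{1,\infty}$ so does every exponentiation invariant limit, but not every dilation invariant one.
\end{thm}

Theorem~\ref{criterion} describes all limits which satisfy~\eqref{LF}, and covers other cut-offs as well. On $\mathcal M_{1,\infty}$ the formula holds if and only if the trace can be generated by a limit invariant under the single map $t\mapsto t\log(1+t)$.

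Our main result, Theorem~\ref{main}, identifies the functions $\psi$ for which all exponentiation invariant limits satisfy~\eqref{LF}. For regular $\psi$ the answer is $\theta(\psi)<1/2$. The exact range for Connes--Dixmier traces turns out to be different (Corollary~\ref{CD}).

The proofs rest on Theorem~\ref{key}, which computes the largest mass that an exponentiation invariant limit can give to certain unions of short intervals. This mass is not governed by Lebesgue density, because translation invariant means on $L_\infty$ need not be invariant under convolutions, as E.~Granirer~\cite{G} and W.~Rudin~\cite{Ru} discovered.

\section{Null sets of exponentiation invariant generalised limits}

\begin{dfn}
A gauge is a continuous non-decreasing function $g:[1,\infty)\to[2,\infty)$. We put $\kappa(t):=tg(t)$ and denote the iterates of $\kappa$ by $\kappa^n$. The gauge is admissible if, for some constant $C$,
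$$\psi(\kappa(t))\le C\psi(t),\qquad t\ge1.$$
The intervals $\{t\ge1: 2^j\le\psi(t)<2^{j+1}\}$, $j\in\mathbb Z$, are called blocks. A subset of $[1,\infty)$ is sparse if it has a uniformly bounded number of points in each block. A $g$-comb is a set
$$E=\bigcup_k\,[t_k,\kappa(t_k)],$$
where $\{t_1<t_2<\dots\}$ is sparse. These intervals are the teeth of $E$.
\end{dfn}

The two main gauges are $g=2$, which is always admissible, and $g=\max\{\psi,2\}$, which we denote simply by $\psi$. Combs with finitely many teeth are null for every generalised limit, so they can be disregarded. For a sparse set and an admissible gauge we have, with some integer $\nu$ independent of $k$,
\begin{equation}\label{sparse}
\begin{gathered}
\sum_{t_k\le t}\psi(t_k)=O(\psi(t)),\qquad \#\{k:t_k\le t\}=O(\log\psi(t)),\\
\psi(t_{k+\nu})\ge2C\psi(t_k).
\end{gathered}
\end{equation}
Finite unions of sparse sets are sparse. If $g$ is admissible, then so are their images and preimages under $\kappa$. Hence, for every $n\ge1$ and sufficiently large $k_0$,
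\begin{equation}\label{wide}
\bigcup_{k\ge k_0}[\kappa^{-n}(t_k),\kappa^n(t_k)]\quad\text{is a $g$-comb.}
\end{equation}

For $\eps>0$ put
$$A_\eps:=\big\{t\ge e:\ \psi\big(t\,g(t)^{\log^\eps t}\big)\ge2\psi(t)\big\},\qquad \Delta_g:=\lim_{\eps\downarrow0}p(A_\eps).$$
The limit exists since $A_\eps$ shrinks as $\eps$ decreases.

In this section we mostly use the variable $u=\log\log t$, keeping the same names for sets. In this variable
$$p(X)=\inf_{L,\,h_1,\dots,h_L}\ \elimsup_{u\to\infty}\frac1L\sum_{i=1}^L\chi_X(u+h_i),$$
and $|X|$ denotes the Lebesgue measure $du$ of $X$.

The next lemma adapts the dimension count used by U.~Darji and T.~Keleti~\cite{DK} for compact sets of packing dimension less than one.

\begin{lem}\label{null}
Let $X\subset\mathbb R$ be measurable and let $0<\eps\le1$. If $X\cap[n,n+1)$ can be covered by $O(e^n)$ intervals of total length $O(e^{-\eps n})$, then $p(X)=0$.
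\end{lem}

\begin{proof}
The closed $e^{-2n}$-neighbourhood $X_n$ of $X\cap[n,n+2]$ has measure $O(e^{-\eps n})$. Let $\Gamma_n$ be an $e^{-2n}$-net in $[n,n+1]$ with $O(e^{2n})$ points. Fix integers $L>m>2/\eps$ and choose $h_1,\dots,h_L$ independently and uniformly in $[0,1]$.

Suppose that some $u\in[n,n+1]$ satisfies $u+h_i\in X$ for $m$ indices $i$. Then some $v\in\Gamma_n$ satisfies $v+h_i\in X_n$ for $m$ indices. The probability of the latter event is at most
$$\#\Gamma_n\binom Lm|X_n|^m=O(e^{(2-m\eps)n}).$$
By the Borel--Cantelli lemma, almost surely it occurs for finitely many $n$ only. Thus $p(X)\le m/L$, and we let $L\to\infty$.
\end{proof}

The lower bound in the following theorem comes from a random construction. For the analogous use of random sets to capture finite patterns in fractal geometry, see~\cite{ShS}.

\begin{thm}\label{key}
If $g$ is an admissible gauge with $\theta(g)<1$, then
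$$\max\{p(E):\ E\text{ is a $g$-comb}\}=\Delta_g.$$
\end{thm}

\begin{proof}
Fix $0<\alpha<1$ with $\log g(t)=O(\log^{1-\alpha}t)$. In the variable $u$ the interval $[t,\kappa(t)]$ has length at most
\begin{equation}\label{length}
\log g(t)/\log t=O(\log^{-\alpha}t).
\end{equation}

\emph{Step 1: the upper bound.} Let $E=\bigcup_k[t_k,\kappa(t_k)]$ be a comb and let $0<\eps<\alpha$. We may assume that $t_1\ge e$. Write $s_k=\log t_k$ and $w_k=\log g(t_k)$. Let $\mathcal K$ be the set of those $k$ for which the $k$-th tooth contains a point $t\notin A_\eps$. For such $k$ and $t$,
$$\psi\big(t\,g(t)^{\log^\eps t}\big)<2\psi(t)\le2C\psi(t_k)\le\psi(t_{k+\nu}),$$
whence $s_k+s_k^\eps w_k<s_{k+\nu}$. So the intervals $[s_k,s_k+s_k^\eps w_k]$, $k\in\mathcal K$, cover no point more than $\nu$ times. Their lengths are $o(s_k)$, and therefore
$$\sum_{k\in\mathcal K:\ s_k\le S}s_k^\eps w_k=O(S).$$

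For large $n$, a tooth which meets $\{n\le u<n+1\}$ has $e^{n-1}\le s_k\le e^{n+1}$. Over such teeth with $k\in\mathcal K$ we thus have $\sum w_k=O(e^{(1-\eps)n})$. There are $O(e^n)$ of them, because $w_k\ge\log2$. Their total length in the variable $u$ is at most $\sum w_k/s_k=O(e^{-\eps n})$. Lemma~\ref{null} gives $p(E\setminus A_\eps)=0$, so $p(E)\le p(A_\eps)$. Hence $p(E)\le\Delta_g$.

\emph{Step 2: a random comb.} Split $[e,\infty)$ into the \emph{cells} $J_i=[\kappa^i(e),\kappa^{i+1}(e))$, $i\ge0$. The cells whose left endpoints lie in one block form a \emph{group}; it consists of finitely many consecutive cells. The \emph{rank} of a cell is its position in its group counted from the right, starting with $1$. Independently in each group select at most one cell, the cell of rank $l$ being selected with probability $1/(2l^2)$. The closures of the selected cells form a $g$-comb $E$.

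If $t\in A_\eps\cap J_i$, then
\begin{equation}\label{rank}
\operatorname{rank}J_i\le\log^\eps t+2.
\end{equation}
Indeed, for $l=\lceil\log^\eps t\rceil$ the left endpoint of $J_{i+1+l}$ is at least $\kappa^l(t)\ge tg(t)^l$. The value of $\psi$ there is at least $2\psi(t)$, so this cell belongs to a later group.

\emph{Step 3: translates of finite sets inside $E$.} From now on we use the variable $u$. Fix integers $m,R\ge1$ and put
$$\eps=\eps_m:=\frac\alpha{20m},\qquad q:=e^{2\eps n},\qquad\delta:=e^{(3\eps-\alpha)n}.$$
Here $n$ is large in terms of $\psi,g,\alpha,m,R$, and the implied constants depend only on these data.

Call a cell \emph{$n$-good} if it meets $[n-R,n+R+1]$ and has rank at most $q$. Let $G_n$ be the union of the $n$-good cells. Every cell has length at least $\log2$ in the variable $\log t$, so there are $O(e^n)$ of them. By~\eqref{length}, the $n$-good cells of one group form an interval of length $O(qe^{-\alpha n})$, which is at most $\delta$. By~\eqref{rank},
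\begin{equation}\label{good}
A_\eps\cap[n-R,n+R+1]\subset G_n.
\end{equation}

For $h\in[-R,R]^m$ put $U_n(h):=[n,n+1)\cap\bigcap_i(G_n-h_i)$. Let $\mathcal H_n(h)$ be the family of all $m$-tuples $(I_1,\dots,I_m)$ of $n$-good cells for which $[n,n+1)\cap\bigcap_i(I_i-h_i)$ is non-empty. All the intervals involved have the form $[a,b)$, so such an intersection has positive length. Call $h$ \emph{$n$-rich} if
$$|U_n(h)|\ge e^{-\eps n}\quad\text{and}\quad|h_i-h_j|>\delta\ \text{ for }i\ne j.$$

Let $h$ be $n$-rich. Pick $u_1,\dots,u_N\in U_n(h)$ one after another so that the $mN$ points $u_k+h_i$ are more than $\delta$ apart. Each choice excludes a set of measure at most $2m^2\delta$ from the later ones, so we can reach $N\ge e^{(\alpha-4\eps)n}/(2m^2)$. These points lie in $n$-good cells from pairwise different groups. By independence, the probability that no member of $\mathcal H_n(h)$ consists entirely of selected cells is at most
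\begin{equation}\label{prob}
\big(1-(2q^2)^{-m}\big)^N\le\exp\Big(-\frac{e^{(\alpha-4\eps-4m\eps)n}}{2^{m+1}m^2}\Big)\le\exp(-e^{\alpha n/2}).
\end{equation}

This event depends on $h$ only through $\mathcal H_n(h)$. Consider the set consisting of $n$, $n+1$ and the endpoints of the $n$-good cells; its elements have $O(e^{2n})$ differences. With $h_0:=0$, the family $\mathcal H_n(h)$ is determined by the positions of the numbers $h_i-h_j$, $0\le i,j\le m$, relative to these differences. So only $e^{O(n)}$ families occur as $h$ varies.

By~\eqref{prob} and the Borel--Cantelli lemma, almost surely the following holds for all $m$ and $R$: for all sufficiently large $n$ and all $n$-rich $h\in[-R,R]^m$,
\begin{equation}\label{hit}
\Big|[n,n+1)\cap\bigcap_{i=1}^m(E-h_i)\Big|>0.
\end{equation}
Fix such a comb $E$.

\emph{Step 4: the lower bound.} Let $h_1,\dots,h_m$ be distinct, and suppose that $X=\bigcap_i(A_{\eps_m}-h_i)$ satisfies $p(X)>0$. Take $R\ge\max|h_i|$. By~\eqref{good}, for large $n$ the set $X\cap[n,n+1)$ lies in $U_n(h)$, which is a union of $O(e^n)$ intervals. Lemma~\ref{null} shows that $|U_n(h)|\ge e^{-\eps_mn}$ for infinitely many $n$. Since $\delta\to0$, the vector $h$ is $n$-rich for infinitely many $n$. Hence~\eqref{hit} holds for infinitely many $n$.

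Now assume that $\Delta_g>0$ and let $h_1,\dots,h_L$ be arbitrary. By~\eqref{HB} there is an exponentiation invariant $\omega$ with $\omega(A_{\eps_L})\ge\Delta_g$. Put $I(u)=\{i:u+h_i\in A_{\eps_L}\}$. Then $\omega(\#I(u))\ge L\Delta_g$. So there is a set $I$ with $\#I\ge L\Delta_g$ and $\omega(\{u:I(u)=I\})>0$.

Let $m\le L$ be the number of distinct values among the $h_i$, $i\in I$. As $A_{\eps_L}\subset A_{\eps_m}$, the first paragraph of this step applies to these values. It yields
$$\elimsup_{u\to\infty}\frac1L\sum_{i=1}^L\chi_E(u+h_i)\ge\frac{\#I}L\ge\Delta_g.$$
Thus $p(E)\ge\Delta_g$.
\end{proof}

For the gauge $\psi$ the growth hypothesis of Theorem~\ref{key} is automatic. We write $\varphi(s):=\log\psi(e^s)$.

\begin{lem}\label{root}
If the gauge $\psi$ is admissible, then $\log\psi(t)=O(\sqrt{\log t})$. If $\psi$ is regular and $\log\psi(t)=o(\sqrt{\log t})$, then the gauge $\psi$ is admissible.
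\end{lem}

\begin{proof}
Admissibility means that $\varphi(s+\varphi(s))\le\varphi(s)+c$ for some $c$ and all large $s$. Start from a large $s_0$ and put $s_{i+1}=s_i+\varphi(s_i)$. Then
$$\varphi(s_{i+1})^2-\varphi(s_i)^2\le2c\varphi(s_i)+c^2=O(s_{i+1}-s_i).$$
Hence $\varphi(s_i)^2=O(s_i)$. The first claim follows, since $\varphi\le\varphi(s_i)+c$ on $[s_i,s_{i+1}]$. For the second, concavity gives $\varphi(s+\varphi(s))-\varphi(s)\le\varphi(s)\varphi'(s)=O(\varphi(s)^2/s)$, where $\varphi'$ is the right derivative.
\end{proof}

\begin{cor}\label{growth}
Let $g$ be an admissible gauge.
\begin{enumerate}
\item[(i)] If $\theta(\psi)+\theta(g)<1$, then $\Delta_g=0$.
\item[(ii)] Let $\psi$ be regular. If $g=2$ and $\theta(\psi)=1$, or if $g=\psi$ and $\theta(\psi)\ge1/2$, then $\Delta_g=1$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Put $t=\exp(e^{n+1})$. By~\eqref{sparse} and~\eqref{length}, a given comb has $O(\log\psi(t))$ teeth meeting $\{n\le u<n+1\}$, each of length $O(e^{-n}\log g(t))$. By Lemma~\ref{null}, $p$ vanishes on all combs. Now apply Theorem~\ref{key}.

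(ii) Let $j=0$ in the first case and $j=1$ in the second, and let $0<\eps<1/2$. If $s^\eps\varphi(s)^j\varphi'(s)$ were bounded at infinity, integration would give $\varphi(s)^{j+1}=O(s^{1-\eps})$, contrary to the assumption on $\theta(\psi)$. So this function tends to infinity along some sequence $s_k\to\infty$.

Fix $R>2$, let $k$ be large and let $s_k/R\le s\le s_k/2$. By concavity, $\varphi(s)\ge\varphi(s_k)/(2R)$. The number $\ell=s^\eps\log g(e^s)$ is at most $s_k/2$; for $g=\psi$ this follows from Lemma~\ref{root}. Therefore
$$\varphi(s+\ell)-\varphi(s)\ge\ell\,\varphi'(s_k)\ge\log2,$$
that is, $e^s\in A_\eps$. Thus $A_\eps$ contains arbitrarily long intervals in the variable $u$, and $p(A_\eps)=1$.
\end{proof}

\section{Traces on Lorentz ideals generated by exponentiation invariant generalised limits}

Two lemmas connect combs with operators.

\begin{lem}\label{incr}
Let $g$ be admissible and let a generalised limit $\omega$ vanish on all $g$-combs. If $F\ge0$ is non-decreasing, $F=O(\psi)$ and $n\ge1$, then
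$$\omega\Big(\frac{F\circ\kappa^n-F}\psi\Big)=0.$$
Moreover, $\omega((F/\psi)\circ\tau)=\omega(F/\psi)$ for every increasing $\tau$ with $t\le\tau(t)\le\kappa^n(t)$.
\end{lem}

\begin{proof}
Let $F\le K\psi$ on $[1,\infty)$ and fix $\eps>0$. Cut the $j$-th block into the intervals on which $\lfloor F/(\eps2^j)\rfloor$ is constant. There are at most $2K/\eps+1$ of them, so the set $S$ of all their endpoints is sparse. If $[t,\kappa^n(t)]$ misses $S$, then $F(\kappa^n(t))-F(t)\le\eps\psi(t)$. By~\eqref{wide}, the remaining $t$ form an $\omega$-null set. As $0\le(F\circ\kappa^n-F)/\psi\le KC^n$, the first claim follows.

The second follows from the first, applied to $F$ and to $\psi$, because
$$\Big|\frac{F\circ\tau}{\psi\circ\tau}-\frac F\psi\Big|\le\frac{F\circ\kappa^n-F}\psi+K\,\frac{\psi\circ\kappa^n-\psi}\psi.$$
\end{proof}

Operators like those in part (ii) below served as examples in~\cite{SSZ,SUZ}.

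\begin{lem}\label{test}
\begin{enumerate}
\item[(i)] If $F$ is concave and non-decreasing on $[0,\infty)$, $F(0)=0$ and $F=O(\psi)$, then $F_T=F+O(1)$ for some positive $T\in\Mp$.
\item[(ii)] For every sparse set $\{b_k\}$ there is a positive $T\in\Mp$ such that $\mu(t,T)\ge\psi(b_k)/b_k$ for all $k$ and all $t<b_k$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) take $\mu(n,T)=F(n+1)-F(n)$. In (ii) take $\mu(n,T)=z(n)$, where $z=\sup_k\frac{\psi(b_k)}{b_k}\chi_{[0,b_k)}$. Then
$$F_T(t)\le z(0)+\int_0^tz(s)\,ds\le z(0)+\sum_{b_k\le t}\psi(b_k)+\psi(t)=O(\psi(t)).$$
\end{proof}

The next proposition is a variant of known additivity criteria; compare~\cite{KSS,SS}. Its last assertion also follows from the description of fully symmetric functionals in~\cite{KSS}.

\begin{prop}\label{add}
A generalised limit generates a trace on $\Mp$ if and only if it vanishes on all $2$-combs. Every such trace belongs to $\mathcal D$.
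\end{prop}

\begin{proof}
For positive $A,B$ we have (see e.g.~\cite{LSZ})
$$F_{A+B}(t)\le F_A(t)+F_B(t)\le F_{A+B}(2t).$$
So sufficiency follows from Lemma~\ref{incr} with $g=2$.

Conversely, let $\Tr_\omega$ be additive and let $E=\bigcup_k[t_k,2t_k]$ be a $2$-comb. Take $T$ from Lemma~\ref{test}(ii) with $b_k=2t_k$. Let $A,B\ge0$ have orthogonal supports and the same singular values as $T$. Then $F_{A+B}(t)=2F_T(t/2)$, so $\omega$ annihilates the non-negative function $(F_T(t)-F_T(t/2))/\psi(t)$. This function is at least $1/4$ on $E$, whence $\omega(E)=0$.

Finally, let $\omega$ vanish on all $2$-combs. By Lemma~\ref{incr}, all the limits $x\mapsto\omega(x(at))$, $a\ge1$, generate the same trace. By the Markov--Kakutani theorem, their weak$^*$ closed convex hull contains a dilation invariant limit.
\end{proof}

\begin{thm}\label{trace}
Every exponentiation invariant generalised limit generates a trace on $\Mp$ if and only if
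$$\lim_{\eps\downarrow0}\,p\big(\{t\ge e:\ \psi(t\,2^{\log^\eps t})\ge2\psi(t)\}\big)=0.$$
This holds whenever $\theta(\psi)<1$. For regular $\psi$ it is equivalent to $\theta(\psi)<1$.
\end{thm}

\begin{proof}
By Proposition~\ref{add} and~\eqref{HB}, the property in question means that $p$ vanishes on all $2$-combs. Apply Theorem~\ref{key} and Corollary~\ref{growth} with $g=2$.
\end{proof}

For example, let $\psi(t)=\exp(\log t/\log\log t)$ for large $t$. Dixmier's condition $\psi(2t)/\psi(t)\to1$ holds, and yet some exponentiation invariant limit does not generate a trace.

The following lemma shows that, for unbounded gauges, vanishing on combs can be read off from $\Tr_\omega$.

\begin{lem}\label{detect}
Let $g$ be an unbounded admissible gauge and let $E$ be a $g$-comb. There are positive $T_1,T_2\in\Mp$ such that
$$\Tr_\omega(T_1)-\Tr_\omega(T_2)\ge\omega(E)/(2C)$$
for every generalised limit $\omega$, and the left-hand side is zero whenever $\omega$ vanishes on all $g$-combs.
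\end{lem}

\begin{proof}
Let $E=\bigcup_k[t_k,\kappa(t_k)]$ and $\rho(t)=\psi(t)/t$. We have $\rho(\kappa(t))\le C\rho(t)/g(t)$, and $t_{k+\nu}\ge\kappa(t_k)$ by~\eqref{sparse}. Hence $\rho(t_{k+\nu})\le\rho(t_k)/2$ for large $k$, and $\sum_{t_k>t}\rho(t_k)=O(\rho(t))$. Together with~\eqref{sparse} this shows that the concave functions
$$F_1(t)=\sum_k\psi(t_k)\min\Big\{1,\frac t{t_k}\Big\},\qquad F_2(t)=\sum_k\psi(t_k)\min\Big\{1,\frac t{\kappa^2(t_k)}\Big\}$$
are $O(\psi)$. Let $T_1,T_2$ correspond to them by Lemma~\ref{test}(i).

All terms of $F_1-F_2$ are non-negative. On the $k$-th tooth the $k$-th term is at least $\psi(t_k)/2\ge\psi(t)/(2C)$. This proves the inequality. If $t$ is large and lies outside the comb~\eqref{wide} with $n=2$, then only the terms with $t_k>\kappa(t)$ contribute. For such $t$,
$$F_1(t)-F_2(t)=O\big(t\rho(\kappa(t))\big)=O(\psi(t)/g(t)),$$
which gives the last claim.
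\end{proof}

We shall use the following source of Dixmier traces (compare~\cite{SSZ}). Let $I_k=[c_k,c_k']$, where $c_k\to\infty$, $c_k'/c_k\to\infty$ and $\psi(c'_k)=O(\psi(c_k))$. By a \emph{limit along $I_k$} we mean a weak$^*$ cluster point of the states
$$x\mapsto\frac1{\log(c_k'/c_k)}\int_{I_k}x(t)\,\frac{dt}t.$$
It is a dilation invariant generalised limit. The intervals $I_k$ meet a bounded number of teeth of any given $2$-comb, so this limit generates a trace by Proposition~\ref{add}.

\begin{thm}\label{strict}
Let $\psi$ satisfy~\eqref{exist}. Then $\mathcal D_P\subsetneq\mathcal D$, and some self-adjoint operator in $\Mp$ is $\mathcal D_P$-measurable but not Dixmier measurable. A positive operator with this property exists if and only if
$$\limsup_{t\to\infty}\psi(t^2)/\psi(t)>1.$$
\end{thm}

\begin{proof}
The inclusion $\mathcal D_P\subset\mathcal D$ is contained in Proposition~\ref{add}.

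Suppose first that $\limsup\psi(t^2)/\psi(t)>c>1$. For $k\ge2$ the set
$$Z_k=\{t\ge1:\ \psi(2t)\le(1+k^{-4})\psi(t)\}$$
is closed and, by~\eqref{exist}, unbounded. By concavity, $\psi(k^3a)\le2\psi(a)$ for $a\in Z_k$.

We claim that $Z_k$ contains arbitrarily large $a$ with $\psi(a)\ge c\psi(a^{1/4})$. Take a large $y$ with $\psi(y^2)\ge c\psi(y)$, and let $a$ be the least point of $Z_k\cap[y^2,\infty)$. If $a\le y^4$, the claim follows from monotonicity. Otherwise $[\sqrt a,a)$ misses $Z_k$, so
$$\psi(a)\ge(1+k^{-4})^{\lfloor\log_2\sqrt a\rfloor}\psi(\sqrt a),$$
and the claim holds once $y$ is large enough.

Choose such points $a_k\in Z_k$ with $a_k\ge k^3$ and $a_{k+1}\ge a_k^{10k}$. Let $F$ be obtained by replacing $\psi$ with its chord on each interval $[a_k^{1/4},k^2a_k]$, and let $T\ge0$ correspond to $F$ by Lemma~\ref{test}(i). Since $F=\psi$ outside $\bigcup_k[a_k^{1/4},a_k^2]$, formula~\eqref{rare} gives $\Tr_\omega(T)=1$ for every exponentiation invariant $\omega$. A limit along $[k^2a_k,k^3a_k]$ also gives the value $1$. On $[a_k,ka_k]$, however,
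$$F(t)\le\psi(a_k^{1/4})+\frac1k\psi(k^2a_k)\le\Big(\frac1c+\frac2k\Big)\psi(t).$$
So a limit along these intervals generates a Dixmier trace whose value on $T$ is at most $1/c$. This proves all the assertions in the first case.

Suppose now that $\psi(t^2)/\psi(t)\to1$. Then $\psi(t)=O(\log t)$, so $\theta(\psi)=0$. The gauge $\psi$ is admissible, since $t\psi(t)\le t^2$ for large $t$. By Theorem~\ref{key} and Corollary~\ref{growth}(i), every exponentiation invariant limit vanishes on all $\psi$-combs; in particular, it generates a trace. Apply Lemma~\ref{detect} to a $\psi$-comb with infinitely many teeth. All traces from the non-empty set $\mathcal D_P$ vanish on $T_1-T_2$. The Dixmier trace generated by a limit along the teeth does not. This gives the strict inclusion and the self-adjoint example.

It remains to rule out a positive example in this case. Let $T\ge0$ and $x=F_T/\psi$. For $a\ge1$ we have $x(t^a)\ge x(t)\psi(t)/\psi(t^a)=x(t)-o(1)$. Hence, for $a_1\le\dots\le a_m$,
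$$x(t^{a_1})-o(1)\le\frac1m\sum_{i=1}^mx(t^{a_i})\le x(t^{a_m})+o(1).$$
It follows that $p(x)=\limsup x$ and $-p(-x)=\liminf x$. If $T$ is $\mathcal D_P$-measurable, then $x$ converges by~\eqref{HB}, and $T$ is Dixmier measurable.
\end{proof}

\section{Lidskii formula for Dixmier traces on Lorentz ideals}

We first characterise the limits satisfying a Lidskii formula with a general cut-off, and then specialise to exponentiation invariant limits. Let $g$ be an unbounded gauge, and put
$$r(t):=\frac{\psi(t)}{tg(t)},\qquad\Sigma_T(t):=\sum_{\lambda\in\sigma(T):\,|\lambda|>r(t)}\lambda.$$
The function $r$ is non-increasing. For $g=\psi$ it equals $1/t$ for large $t$, as in~\eqref{LF}.

As in~\cite{SSZ,SUZ}, general operators are reduced to normal ones by three classical results. By Ringrose's theorem~\cite{R}, a compact $T$ equals $N+Q$, where $N$ is compact and normal, has the same non-zero eigenvalues as $T$ with the same multiplicities, and $Q$ is quasi-nilpotent. Weyl's inequality~\cite{GK} states that $F_N\le F_T$, so $N,Q\in\Mp$ if $T\in\Mp$. By Kalton's theorem~\cite[Theorem 3.3]{K}, a quasi-nilpotent $Q\in\Mp$ is a finite sum of commutators of elements of $\Mp$ with bounded operators. Consequently,
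\begin{equation}\label{normal}
\Sigma_T=\Sigma_N,\qquad\Tr_\omega(T)=\Tr_\omega(N),
\end{equation}
the latter for every $\omega$ which generates a trace.

\begin{lem}\label{bounded}
The function $\Sigma_T/\psi$ is essentially bounded at infinity for every $T\in\Mp$ if and only if $g$ is admissible. In this case, for positive $T\in\Mp$ and large $t$,
\begin{gather}
F_T(t)-\frac{\psi(t)}{g(t)}\le\Sigma_T(t)\le F_T(\kappa^2(t)),\label{e1}\\
r(t)\,d_T(r(t))\le\frac{\psi(t)}{g(t)}+F_T(\kappa^2(t))-F_T(t).\label{e2}
\end{gather}
\end{lem}

\begin{proof}
Let $g$ be admissible, $T\ge0$ and $F_T\le K\psi$ on $[1,\infty)$. For large $t$,
$$\mu(\kappa^2(t),T)\le K\frac{\psi(\kappa^2(t))}{\kappa^2(t)}\le KC^2\frac{r(t)}{g(t)}\le r(t).$$
So $d:=d_T(r(t))\le\kappa^2(t)$. We have $\Sigma_T(t)=F_T(d)$ and $tr(t)=\psi(t)/g(t)$. Moreover, $\mu(s,T)>r(t)$ exactly when $s<d$. These facts give~\eqref{e1} and~\eqref{e2}. For general $T$ we get $|\Sigma_T|\le\Sigma_{|N|}=O(\psi)$.

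If $g$ is not admissible, choose $t_k\to\infty$ such that the points $b_k=\kappa(t_k)$ form a sparse set and $\psi(b_k)/\psi(t_k)\to\infty$. Take $T$ from Lemma~\ref{test}(ii). Since $\psi(b_k)/b_k>r(t_k)$, we have $\Sigma_T(t)\ge\psi(b_k)$ for $t\ge t_k$. Thus $\Sigma_T/\psi\ge\psi(b_k)/(2\psi(t_k))$ on $[t_k,2t_k]$.
\end{proof}

Since $\kappa^{-1}$ is Lipschitz, composition with $\kappa$ respects equality almost everywhere, and invariance under $\kappa$ makes sense for generalised limits.

\begin{thm}\label{criterion}
Let $g$ be an unbounded admissible gauge. For an arbitrary generalised limit $\omega$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\omega$ generates a trace, and $\Tr_\omega(T)=\omega(\Sigma_T/\psi)$ for all $T\in\Mp$.
\item[(b)] $\Tr_\omega(T)=\omega(\Sigma_T/\psi)$ for all positive $T\in\Mp$.
\item[(c)] $\omega$ vanishes on all $g$-combs.
\item[(d)] $\Tr_\omega=\Tr_{\omega'}$ on the positive cone of $\Mp$ for some generalised limit $\omega'$ such that $\omega'(x\circ\kappa)=\omega'(x)$ for all $x\in L_\infty$ and $\omega'((\psi\circ\kappa)/\psi)=1$.
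\end{enumerate}
\end{thm}

\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Let $E=\bigcup_k[t_k,\kappa(t_k)]$ be a comb. The points $b_k=2\kappa(t_k)$ form a sparse set. Let $T$ be twice the operator given by Lemma~\ref{test}(ii). Then
$$\mu(s,T)\ge\psi(b_k)/\kappa(t_k)>r(t_k),\qquad s<b_k.$$
For $t$ in the $k$-th tooth it follows that
$$\Sigma_T(t)-F_T(t)\ge\int_{\kappa(t_k)}^{b_k}\mu(s,T)\,ds\ge\psi(b_k)\ge\psi(t).$$
Combining this with~\eqref{e1}, we get $(\Sigma_T-F_T)/\psi\ge\chi_E-1/g$ for large $t$. Hence $\omega(E)=0$.

(c)$\Rightarrow$(a). Each $2$-comb lies in a $g$-comb, so $\omega$ generates a trace by Proposition~\ref{add}. Lemma~\ref{incr} and~\eqref{e1} give the formula for positive operators. For self-adjoint $T$ it follows from $\Sigma_T=\Sigma_{T_+}-\Sigma_{T_-}$.

Let $N$ be normal. The eigenvalues of $\Re N$ are the real parts of those of $N$. So $\Re\Sigma_N-\Sigma_{\Re N}$ is the sum of $\Re\lambda$ over the eigenvalues with $|\Re\lambda|\le r<|\lambda|$. Imaginary parts behave in the same way, and therefore
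$$|\Sigma_N-\Sigma_{\Re N}-i\Sigma_{\Im N}|\le2r\,d_{|N|}(r).$$
By~\eqref{e2} and Lemma~\ref{incr}, $\omega(r\,d_{|N|}(r)/\psi)=0$. Thus the formula holds for normal operators, and by~\eqref{normal} for all operators.

(c)$\Rightarrow$(d). Let $\omega'$ be a weak$^*$ cluster point of the states $x\mapsto\frac1n\sum_{j=1}^n\omega(x\circ\kappa^j)$. It is a generalised limit invariant under $\kappa$. By Lemma~\ref{incr}, $\omega'(F/\psi)=\omega(F/\psi)$ for $F=F_T$ and for $F=\psi\circ\kappa$. The same lemma gives $\omega((\psi\circ\kappa)/\psi)=1$.

(d)$\Rightarrow$(c). Given a comb $E=\bigcup_k[t_k,\kappa(t_k)]$, put $F(t)=\sum_{\kappa(t_k)\le t}\psi(t_k)$. By~\eqref{sparse}, $F\le K\psi$ for some $K$. Almost everywhere on $[1,\infty)$,
$$\frac{\chi_E}C\le\frac{F\circ\kappa-F}\psi\le\Big(\frac F\psi\Big)\circ\kappa-\frac F\psi+K\Big(\frac{\psi\circ\kappa}\psi-1\Big).$$
So $\omega'$ vanishes on all $g$-combs. Since $\Tr_\omega=\Tr_{\omega'}$ on positive operators, Lemma~\ref{detect} shows that $\omega$ does too.
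\end{proof}

We now come to the main result.

\begin{thm}\label{main}
Every exponentiation invariant generalised limit satisfies the Lidskii formula~\eqref{LF} on $\Mp$ if and only if $\psi(t\psi(t))=O(\psi(t))$ and
$$\lim_{\eps\downarrow0}\,p\big(\{t\ge e:\ \psi(t\,\psi(t)^{\log^\eps t})\ge2\psi(t)\}\big)=0.$$
The two conditions hold whenever $\psi(t\psi(t))=O(\psi(t))$ and $\theta(\psi)<1/2$. For regular $\psi$ they hold if and only if $\theta(\psi)<1/2$.
\end{thm}

\begin{proof}
The first condition says that the gauge $\psi$ is admissible. It is necessary by Lemma~\ref{bounded}, so assume it. By Theorem~\ref{criterion} and~\eqref{HB}, all exponentiation invariant limits satisfy~\eqref{LF} exactly when $p$ vanishes on all $\psi$-combs. Lemma~\ref{root} gives $\theta(\psi)\le1/2$. Hence Theorem~\ref{key} applies and shows that this is equivalent to $\Delta_\psi=0$, which is the second condition.

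The remaining assertions follow from Corollary~\ref{growth} and the second part of Lemma~\ref{root}.
\end{proof}

The same criterion gives the exact range of the first assertion of Theorem~\ref{old}.

\begin{cor}\label{CD}
Every limit $\gamma\circ M$ satisfies the Lidskii formula on $\Mp$ if and only if $\psi(t\psi(t))=O(\psi(t))$ and $\log\psi(t)=o(\sqrt{\log t})$.
\end{cor}

\begin{proof}
By Lemma~\ref{bounded} we may assume that the gauge $\psi$ is admissible. By Theorem~\ref{criterion}, the property in question means that $M\chi_E\to0$ for every $\psi$-comb $E$. From~\eqref{sparse},
$$\int_1^t\chi_E(s)\,\frac{ds}s=O(\log^2\psi(t)).$$
The comb defined by $\psi(t_k)=(2C)^k$ for large $k$ has disjoint teeth of logarithmic length $k\log(2C)$. For this comb the integral is also bounded below by a positive multiple of $\log^2\psi(t)$ for large $t$.
\end{proof}

For instance, let $\psi(t)=\exp(\sqrt{\log t}/\log\log t)$ for large $t$. This function is regular and $\theta(\psi)=1/2$. All exponentiation invariant limits generate traces, but some of them violate~\eqref{LF}, while no limit $\gamma\circ M$ does. Condition (d) of Theorem~\ref{criterion} depends only on the trace, so $\mathcal D_P\not\subset\mathcal C$ on this ideal.

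We finish by returning to the classical ideal.

\begin{cor}
A generalised limit $\omega$ satisfies the Lidskii formula on $\mathcal M_{1,\infty}$ if and only if $\Tr_\omega=\Tr_{\omega'}$ for some generalised limit $\omega'$ invariant under $t\mapsto t\log(1+t)$. The class of these traces is strictly larger than $\mathcal C\cup\mathcal D_P$.
\end{cor}

\begin{proof}
Here $\psi(t\psi(t))/\psi(t)\to1$, so the first assertion is the equivalence of (a) and (d) in Theorem~\ref{criterion}. The class contains $\mathcal C\cup\mathcal D_P$ by Theorem~\ref{old}.

Put $a_k=e^{k!}$ and $Y=\bigcup_{k\ge2}[a_k,a_k^2]$. Let $F$ be obtained by replacing $\psi$ with its chord on each of these intervals, and let $T$ correspond to $F$ by Lemma~\ref{test}(i). Then $1-\frac12\chi_Y\le F/\psi\le1$. We have $p(Y)=0$ by~\eqref{rare}, and $\limsup M\chi_Y=1/2$. Hence every trace in $\mathcal C\cup\mathcal D_P$ is at least $3/4$ on $T$.

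Let $\omega$ be a limit along $I_k=[a_k^{2-2/k},a_k^{2-1/k}]$. On $I_k$ we have $\psi(a_k)\le F\le\psi(a_k)+a_k^{-1/k}\psi(a_k^2)$, so $\Tr_\omega(T)=1/2$. The interval $I_k$ has logarithmic length $(k-1)!$. It meets a bounded number of teeth of any given $\psi$-comb, each of logarithmic length $O(\log k!)$. Thus $\omega$ vanishes on all $\psi$-combs and satisfies the Lidskii formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} A. Connes, {\it Noncommutative Geometry}, Academic Press, San Diego, 1994.

\bibitem{DK} U. Darji and T. Keleti, Covering $\mathbb R$ with translates of a compact set, {\it Proc. Amer. Math. Soc.} {\bf 131} (2003), 2593--2596.

\bibitem{D} J. Dixmier, Existence de traces non normales, {\it C. R. Acad. Sci. Paris} {\bf 262} (1966), A1107--A1108.

\bibitem{DPSS} P. Dodds, B. de Pagter, E. Semenov and F. Sukochev, Symmetric functionals and singular traces, {\it Positivity} {\bf 2} (1998), 47--75.

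\bibitem{GS} V. Gayral and F. Sukochev, Dixmier traces and extrapolation description of noncommutative Lorentz spaces, {\it J. Funct. Anal.} {\bf 266} (2014), 6256--6317.

\bibitem{GK} I. Gohberg and M. Krein, {\it Introduction to the Theory of Linear Nonselfadjoint Operators}, Transl. Math. Monographs {\bf 18}, AMS, 1969.

\bibitem{G} E. Granirer, Criteria for compactness and for discreteness of locally compact amenable groups, {\it Proc. Amer. Math. Soc.} {\bf 40} (1973), 615--624.

\bibitem{K} N. Kalton, Spectral characterization of sums of commutators. I, {\it J. Reine Angew. Math.} {\bf 504} (1998), 115--125.

\bibitem{KSS} N. Kalton, A. Sedaev and F. Sukochev, Fully symmetric functionals on a Marcinkiewicz space are Dixmier traces, {\it Adv. Math.} {\bf 226} (2011), 3540--3549.

\bibitem{LSZ} S. Lord, F. Sukochev and D. Zanin, {\it Singular Traces: Theory and Applications}, De Gruyter, Berlin, 2013.

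\bibitem{R} J. Ringrose, Super-diagonal forms for compact linear operators, {\it Proc. London Math. Soc.} (3) {\bf 12} (1962), 367--384.

\bibitem{Ru} W. Rudin, Invariant means on $L^\infty$, {\it Studia Math.} {\bf 44} (1972), 219--227.

\bibitem{SS} A. Sedaev and F. Sukochev, Dixmier measurability in Marcinkiewicz spaces and applications, {\it J. Funct. Anal.} {\bf 265} (2013), 3053--3066.

\bibitem{SSZ} A. Sedaev, F. Sukochev and D. Zanin, Lidskii-type formulae for Dixmier traces, {\it Integral Equations Operator Theory} {\bf 68} (2010), 551--572.

\bibitem{SSUZ1} E. Semenov, F. Sukochev, A. Usachev and D. Zanin, Banach limits and traces on $\mathcal L_{1,\infty}$, {\it Adv. Math.} {\bf 285} (2015), 568--628.

\bibitem{SSUZ2} E. Semenov, F. Sukochev, A. Usachev and D. Zanin, Invariant Banach limits and applications to noncommutative geometry, {\it Pacific J. Math.} {\bf 306} (2020), 357--373.

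\bibitem{ShS} P. Shmerkin and V. Suomala, Patterns in random fractals, {\it Amer. J. Math.} {\bf 142} (2020), 683--749.

\bibitem{SUZ} F. Sukochev, A. Usachev and D. Zanin, Dixmier traces generated by exponentiation invariant generalised limits, {\it J. Noncommut. Geom.} {\bf 8} (2014), 321--336.

\end{thebibliography}
\end{document}
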